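# Extended hydrodynamics of arbitrary tensor rank for degenerate partially spin polarized fermions with short-range interaction, and its convergence to the kinetic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chain of hydrodynamic equations for spin-1/2 fermions at zero temperature is closed at an arbitrary tensor rank $L$. The interaction of equal spin projections is kept up to the third order in the interaction radius. The interaction of opposite projections is not expanded. The independent variables are the traceless tensors of ranks $0,\dots,L$. They fix the shape of the Fermi surface, which gives the equation of state for all other tensors. The resulting nonlinear equations obey the Pauli principle, are Galilean invariant, and conserve the particle numbers, momentum and energy. They are symmetric hyperbolic when the mean fields are resolved up to a wave number proportional to $L$. Ranks 1 and 2 give the Euler equation with the Fermi pressure and a corrected pressure evolution model. For analytic convex initial Fermi surfaces of any amplitude and polarization, the solutions are proved to exist on a time interval independent of $L$. On this interval they converge to the collisionless kinetic solution exponentially in $L$. The longitudinal spectrum is found at every rank.

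## I. Introduction

Hydrodynamic equations are the simplest tool for the collective dynamics of ultracold fermions [1]. However, collisions are rare in a degenerate gas, so the Fermi surface does not stay spherical and the equilibrium pressure is not an adequate equation of state. Tokatly and Pankratov [2] treated this problem by adding equations for tensors up to the fourth rank. Their truncation requires the phase velocity to be large compared with the Fermi velocity.

Andreev [3,4] derived the pressure evolution equation for neutral fermions from the many-particle Schrödinger equation, with the interaction taken up to the third order in its radius. His chain ends at the second rank. A later extension for charged fermions reaches the third rank [5]. Reference [3] suggests that higher tensors should improve the description, but it gives no nonlinear closure for them and no estimate of the error.

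Closures of any order are known in classical kinetics. They include entropy closures [6], hyperbolic versions of Grad's method [7], and Hamiltonian closures built on derivatives of the delta function [8] or on one-dimensional water bags [9]. A hyperbolic 13-moment system is also known for quantum gases [10]. Convergence for the nonlinear Vlasov–Poisson system has been proved for expansions of sufficiently smooth distributions in Hermite or Legendre bases [11].

None of these results gives a convergent hydrodynamics of a three-dimensional Fermi sea. Its distribution is a step function, and a linear expansion does not keep it between 0 and 1. The entropy closure degenerates at zero temperature, because different polynomial multipliers describe the same surface.

The aim of this paper is a nonlinear hydrodynamics of every rank for this system, together with a proof of its convergence. The main step is to keep only the traceless tensors, that is, the averages of harmonic polynomials of the momentum.

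Several ingredients are borrowed. The extremal principle and the symmetric form follow Levermore [6]. Nonlinear Fermi surface dynamics is discussed in Ref. [12], and ellipsoidal surfaces are familiar in nuclear physics [13]. Harmonic moments have been used to describe moving domains in Hele-Shaw flows [14]. The comparison with a very accurate approximate solution goes back to Strang [15].

The material is arranged in the following order. In Sec. II the chain is derived and closed. In Sec. III the conservation laws and hyperbolicity are established. In Sec. IV the two lowest ranks are compared with Ref. [3]. In Sec. V the convergence is proved, using estimates from Appendices A–C. In Sec. VI the collective excitations are obtained. In Sec. VII the results and their limits are summarized.

## II. Derivation of hydrodynamic equations

### A. General structure of equations

Consider fermions of mass $m$ with isotropic pair potentials in a static external field $V(\mathbf r)$. As in Ref. [3], the interaction is weak, so the two-particle density matrix is taken to be that of a Slater determinant. We work in the long-wave limit, where the Bohm potential and similar quantum gradient terms are dropped. These are the physical approximations of the paper.

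Each spin projection $s=\uparrow,\downarrow$ is then described by its Wigner function $f_s(\mathbf r,\mathbf p,t)$. Write

$$\langle\phi\rangle_s=\int\phi(\mathbf p)f_s\frac{d^3p}{(2\pi\hbar)^3},\qquad n_s=\langle1\rangle_s,\quad \mathbf J_s=\langle\mathbf p\rangle_s=mn_s\mathbf v_s,\quad K_s=\langle p^2\rangle_s .$$

Two fermions of equal spin projection interact through the difference of the direct and exchange amplitudes, $\hat U_{ss}(0)-\hat U_{ss}((\mathbf p-\mathbf p')/\hbar)$. In the third order in the interaction radius this equals $G(\mathbf p-\mathbf p')^2$, where

$$G=\frac{g_2}{2\hbar^2},\qquad g_2=\frac13\int r^2U_{ss}\,d^3r .$$

Opposite projections interact through an even potential $U$, which may be integrable or of contact form. Reference [3] keeps the first two terms of $\hat U(k)=g_{\uparrow\downarrow}-g_{2,\uparrow\downarrow}k^2/2+\dots$.

The energy and the single-particle energy $\varepsilon_s=\delta E/\delta f_s$ are

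$$E=\sum_s\int\Big(\frac{K_s}{2m}+Vn_s+G(n_sK_s-J_s^2)\Big)d^3r+\int n_\uparrow\,(U*n_\downarrow)\,d^3r,\tag{1}$$

$$\varepsilon_s=\frac{p^2}{2m}+V+G(n_sp^2-2\mathbf J_s\cdot\mathbf p+K_s)+U*n_{s'},\qquad s'\ne s.\tag{2}$$

The combination $nK-J^2$ is known from the Skyrme functional [16]. The Wigner function obeys

$$\partial_tf+\{f,\varepsilon\}=0,\qquad\{A,B\}=\nabla_rA\cdot\nabla_pB-\nabla_pA\cdot\nabla_rB.\tag{3}$$

The index $s$ is omitted where possible. Multiplication by a polynomial $\phi(\mathbf p)$ and integration give the whole hydrodynamic chain:

$$\partial_t\langle\phi\rangle+\nabla_r\cdot\langle\phi\,\nabla_p\varepsilon\rangle+\langle\nabla_r\varepsilon\cdot\nabla_p\phi\rangle=0.\tag{4}$$

### B. Equation of state for the higher tensors

Let $H_L$, $L\ge1$, be the space of harmonic polynomials of $\mathbf p$ of degree at most $L$. Its dimension is $(L+1)^2$. The averages $\langle\phi\rangle$, $\phi\in H_L$, are the components of the traceless tensors of ranks $0,\dots,L$. They are chosen as the hydrodynamic variables.

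For $\psi\in H_L$ put

$$\lambda(\mathbf p)=\psi(\mathbf p)-\frac{p^2}{2m}.\tag{5}$$

A state is called admissible if the set $\lambda>0$ has a bounded component $\Omega$ with $\nabla_p\lambda\neq0$ on its boundary. We take this component as the Fermi sea: $f=1$ in $\Omega$ and $f=0$ outside. The Pauli principle thus holds by construction.

Introduce the surface integral

$$[\Phi]=\frac1{(2\pi\hbar)^3}\oint_{\partial\Omega}\frac{\Phi\,dS}{|\nabla_p\lambda|}.$$

A change $\delta\psi$ displaces the surface outward by $\delta\psi/|\nabla_p\lambda|$, so

$$\delta\langle\phi\rangle=[\phi\,\delta\psi].\tag{6}$$

The form $[\phi\chi]$ is positive definite on $H_L$, because a harmonic function that vanishes on $\partial\Omega$ is zero. Therefore the traceless tensors determine $\psi$ locally uniquely near every admissible state. They then determine $\Omega$ and every other average in Eq. (4). This is the required equation of state.

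The closure has a variational meaning. Let $0\le\tilde f\le1$ have the same traceless tensors as $f$. Suppose it is supported in a neighborhood of $\overline\Omega$ in which $\lambda<0$ outside $\overline\Omega$. Then

$$\int\frac{p^2}{2m}(\tilde f-f)\,d^3p=\int\lambda\,(f-\tilde f)\,d^3p\ge0 .$$

So $\Omega$ is a local minimum of the kinetic energy at given hydrodynamic variables.

No smooth shape is excluded as $L$ grows. For any smooth bounded domain $\Omega$, let $\psi$ be the harmonic function equal to $p^2/2m$ on $\partial\Omega$. By the maximum principle and Hopf's lemma, $\lambda>0$ inside and $\nabla_p\lambda\ne0$ on the boundary. The truncation consists in replacing this harmonic function by a harmonic polynomial.

### C. Closed set of equations

We use a periodic box and fix an arbitrary length $\ell$. Let $W_L$ be the operator that keeps the spatial Fourier harmonics with $|\mathbf k|\le L/\ell$. In the rank-$L$ model, the fields $n,\mathbf J,K$ in Eq. (2) are replaced by $W_Ln,W_L\mathbf J,W_LK$. Correspondingly, $W_L$ acts on one factor of each interaction term in Eq. (1).

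This filter acts only on the mean fields, and it disappears as $L\to\infty$. It is a convolution with an even kernel, so the equal-spin energy still depends only on $\mathbf r-\mathbf r'$ and $\mathbf p-\mathbf p'$.

The rank-$L$ hydrodynamics is Eq. (4) for all $\phi\in H_L$, with the equation of state of Sec. II B. Near the surface $f=\theta(\lambda)$, so an equivalent form is

$$[\phi R]=0\quad\text{for all }\phi\in H_L,\qquad R=\partial_t\lambda+\{\lambda,\varepsilon\}.\tag{7}$$

These are $(L+1)^2$ equations for each spin projection. The kinetic equation (3), by comparison, requires $R=0$ at every point of the Fermi surface.

## III. Conservation laws and hyperbolicity

On the Fermi surface $p^2=2m\psi$. Hence $p^2$ and $\varepsilon$ coincide there with elements of $H_L$, and

$$[p^2R]=0,\qquad[\varepsilon R]=0.\tag{8}$$

The first identity shows that the evolution equation for $K$ holds automatically, although $K$ is not an independent variable. The second gives energy conservation:

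$$\frac{dE}{dt}=\sum_s\int[\varepsilon\,\partial_t\lambda]\,d^3r=-\frac12\sum_s\int\{f,\varepsilon^2\}\frac{d^3r\,d^3p}{(2\pi\hbar)^3}=0.$$

The choice $\phi=1$ conserves each particle number. The choice $\phi=\mathbf p$ gives

$$\frac d{dt}\sum_s\int\mathbf J_s\,d^3r=-\sum_s\int n_s\nabla V\,d^3r .$$

The interaction forces cancel here because their kernels are even.

Under a Galilean boost, $\lambda(\mathbf p)$ becomes

$$\lambda(\mathbf p-m\mathbf v_0)=\psi(\mathbf p-m\mathbf v_0)+\mathbf p\cdot\mathbf v_0-\frac{mv_0^2}2-\frac{p^2}{2m}.$$

This is again of the form (5), since $H_L$ is invariant under translations. The interaction energy is unchanged, so Eq. (7) is Galilean invariant.

Next expand $\psi=\sum_b\psi_b\phi_b$ in a basis of $H_L$. Equation (7) becomes

$$[\phi_a\phi_b]\,\partial_t\psi_b+\Big[\phi_a\phi_b\frac{\partial\varepsilon}{\partial p^\alpha}\Big]\partial_\alpha\psi_b=[\phi_a\,\nabla_r\varepsilon\cdot\nabla_p\lambda].\tag{9}$$

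All matrices on the left are symmetric, and the first is positive definite. The mean fields contain finitely many Fourier harmonics, so the right-hand side is a term of lower order. This is the purpose of the filter.

Equation (9) is therefore symmetric hyperbolic at every admissible state, for either sign of the interactions. The standard iteration [17] gives a unique local solution for data in the Sobolev space $H^3$. The solution continues as long as its $H^3$ norm is bounded and its values stay in a compact set of admissible states.

## IV. Minimal coupling model and pressure evolution as the lowest ranks

For comparison with Ref. [3], omit the filter in this section. Put

$$\mathbf u=\frac{\mathbf p}m-\mathbf v,\qquad P^{\alpha\beta}=\langle u^\alpha u^\beta\rangle,\qquad\gamma=2Gmn,\qquad D_t=\partial_t+\mathbf v\cdot\nabla .$$

The interaction of equal spins contributes $Gm^2(nu^2+P^{\mu\mu})$ to $\varepsilon$. Hamilton's equations give $\dot{\mathbf r}=\mathbf v+(1+\gamma)\mathbf u$ and

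$$\dot u^\alpha=-u^\mu\partial_\mu v^\alpha+\gamma\,\Theta^{\alpha\mu}u^\mu-Gmu^2\partial_\alpha n-Gm\,\partial_\alpha P^{\mu\mu}-\frac{\partial_\alpha V_s}m-D_tv^\alpha .$$

Here $\Theta^{\alpha\mu}=\partial_\alpha v^\mu-\partial_\mu v^\alpha$ and $V_s=V+U*n_{s'}$. At every rank, the moments of $1$ and $u^\alpha$ give

$$\partial_tn+\nabla\cdot(n\mathbf v)=0,\qquad mnD_tv^\alpha+\partial_\beta(mP^{\alpha\beta}+\sigma^{\alpha\beta})=-n\,\partial_\alpha V_s,\tag{10}$$

$$\sigma^{\alpha\beta}=Gm^2n\,(2P^{\alpha\beta}+\delta^{\alpha\beta}P^{\mu\mu}).$$

The stress tensor $\sigma^{\alpha\beta}$ agrees with that of Ref. [3].

For $L=1$ the Fermi sea is a shifted ball. Then $P^{\alpha\beta}=P_F\delta^{\alpha\beta}$, with $P_F=(6\pi^2)^{2/3}\hbar^2n^{5/3}/5m^2$. This is the minimal coupling model of Ref. [3].

For $L=2$ the sea is an arbitrary ellipsoid. Its third central moments vanish, and $\det P=P_F^3$. By Eq. (8), the trace of the second-moment equation holds together with its traceless part. Therefore

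$$D_tP^{\alpha\beta}+P^{\alpha\beta}\partial_\mu v^\mu+P^{\alpha\mu}\partial_\mu v^\beta+P^{\beta\mu}\partial_\mu v^\alpha=\gamma\,(P^{\alpha\mu}\Theta^{\beta\mu}+P^{\beta\mu}\Theta^{\alpha\mu}).\tag{11}$$

Apart from the omitted quantum terms, Eq. (11) differs from the pressure equation printed in Ref. [3] in two respects. The vorticity term is twice as large. The terms of the form $n^2vv\,\partial v$ are absent, as Galilean invariance requires. Neither difference affects linear waves in a uniform gas at rest.

## V. Convergence at increasing tensor rank

The reference solution is that of the kinetic equation (3) with the unfiltered energy (2).

**Theorem.** *Let $V$ be periodic and real-analytic. Let $U$ be an even integrable or contact potential, and let $G$ be any real number. Let the initial Fermi surfaces be*

$$\mathbf p=\mathbf p_s(\mathbf r)+\rho_s(\mathbf r,\mathbf e)\,\mathbf e,\qquad|\mathbf e|=1,$$

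*where $\mathbf p_s$ and $\rho_s>0$ are real-analytic and periodic in $\mathbf r$. Suppose these surfaces have positive curvature. Then there are positive constants $T,C,\kappa,L_0$ with the following properties.*

1. *Equation (3) has a solution with analytic Fermi surfaces $\partial\Omega_s(\mathbf r,t)$ for $0\le t\le T$.*
2. *For each $L\ge L_0$, Eq. (7) has a classical solution on the same interval. Its initial traceless tensors of ranks $0,\dots,L$ equal those of the kinetic solution.*
3. *Its Fermi surfaces $\partial\Omega_s^L$ satisfy*

$$\sup_{\mathbf r,\ 0\le t\le T}\operatorname{dist}\big(\partial\Omega_s^L,\partial\Omega_s\big)\le Ce^{-\kappa L}.\tag{12}$$

Here dist is the Hausdorff distance. It follows that the concentrations, velocities, pressure tensors and all other moments of fixed rank converge uniformly at the same rate. No smallness of the amplitude, the deformation or the polarization is assumed. Full polarization is covered by omitting one component.

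*Proof.* Appendix B constructs the kinetic solution on an interval $[0,T_1]$. It also constructs $\bar\psi(\mathbf r,t)\in H_L$ whose surfaces are exponentially close to the kinetic ones. This function satisfies Eq. (7) up to an exponentially small remainder.

Appendix C estimates the difference $\psi_L-\bar\psi$, where $\psi_L$ solves Eq. (7). It uses a Sobolev norm $\mathcal N$ that controls the distance between the surfaces. As long as $\mathcal N$ is below a constant $\delta_0$ independent of $L$,

$$\frac{d\mathcal N}{dt}\le C_1L\,\mathcal N+Ce^{-c_1L},\qquad\mathcal N(0)\le Ce^{-c_1L}.\tag{13}$$

The first power of $L$ in the growth rate is essential. It comes from the inequality proved in Appendix A. The usual Markov inequality for polynomials gives $L^2$, which would not suffice.

Take $T=\min(T_1,c_1/2C_1)$. Gronwall's inequality gives $\mathcal N\le Ce^{-c_1L/2}$ for $t\le T$. For large $L$ this is smaller than $\delta_0$. The continuation criterion of Sec. III then shows that the solution exists up to $T$, and Eq. (12) follows. ∎

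## VI. Collective excitations

Consider longitudinal waves with $k\le L/\ell$ in a uniform gas with $V=0$ and $g_2\ge0$. The calculation follows Landau theory [18]. In terms of the equilibrium values of $n_s$, $\gamma_s$ and the Fermi momentum $p_{Fs}$, define

$$w_s=\frac{(1+\gamma_s)p_{Fs}}m,\qquad N_s=\frac{3mn_s}{(1+\gamma_s)p_{Fs}^2},\qquad F_s=\frac{3\gamma_s}{1+\gamma_s},\qquad x_s=\frac\omega{kw_s}.$$

Here $w_s$ is the Fermi velocity and $N_s$ is the density of states. The equal-spin Landau function is $F_s(1-\cos\vartheta)$, where $\vartheta$ is the angle between the two momenta.

Expand the energy displacement of the Fermi surface in normalized Legendre polynomials, with amplitudes $a_0,\dots,a_L$. Then $\delta n_s=N_sa_{0s}$, and the linearized Eq. (7) reads

$$x\,a_l=\beta_l\tilde a_{l-1}+\beta_{l+1}\tilde a_{l+1},\qquad\beta_l^2=\frac{l^2}{4l^2-1},\qquad\tilde a_{-1}=\tilde a_{L+1}=0,$$

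$$\tilde a_0=(1+F)a_0+\hat U\,\delta n_{s'},\qquad\tilde a_1=\frac{a_1}{1+\gamma},\qquad\tilde a_l=a_l\quad(2\le l\le L).$$

Elimination of $a_L,\dots,a_1$ gives the dispersion equation

$$D_\uparrow^L(x_\uparrow)D_\downarrow^L(x_\downarrow)=N_\uparrow N_\downarrow\hat U(k)^2,\qquad D_s^L(x)=3(1+\gamma_s)x^2-F_s-Z_L(x).\tag{14}$$

Here $Z_1=1$, $Z_2=9/5$, and in general

$$Z_L=1+\cfrac{4/5}{1-\cfrac{\beta_3^2/x^2}{1-\cdots-\beta_L^2/x^2}}=3x^2-\Big(xQ_0(x)-1-\frac{xQ_{L+1}(x)}{P_{L+1}(x)}\Big)^{-1}.\tag{15}$$

The second form follows from Gauss's continued fraction for the Legendre functions $P_l,Q_l$ [19].

For $L=2$, Eq. (14) becomes

$$\Big(\frac{\omega^2}{k^2}-c_\uparrow^2\Big)\Big(\frac{\omega^2}{k^2}-c_\downarrow^2\Big)=\frac{n_\uparrow n_\downarrow\hat U^2}{m^2},\qquad c_s^2=\frac{3p_{Fs}^2}{5m^2}\Big(1+\frac83\gamma_s\Big).$$

This is the long-wave spectrum of Ref. [3]. The sign of the $g_2$ term agrees with the single-fluid formula given there; the two-fluid formula is printed with the opposite sign.

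For $x>1$ all denominators of the continued fraction are positive, because the corresponding Jacobi matrices have their eigenvalues in $(-1,1)$. Hence $Z_L$ is nondecreasing in $L$ and nonincreasing in $x$. Moreover $Z_\infty(1)=3$, since $Q_0$ diverges at $x=1$. Thus $D_s^L$ increases with $x$, and

$$D_s^L(x)>D_s^\infty(1)=\frac{3\gamma_s^2}{1+\gamma_s}\qquad(x>1).$$

Let $w_\uparrow\ge w_\downarrow$. At every rank there is then at most one root above the particle-hole continuum, that is, with $\omega>kw_\uparrow$. In the limit $L\to\infty$ it exists if and only if

$$N_\uparrow N_\downarrow\hat U^2>\frac{3\gamma_\uparrow^2}{1+\gamma_\uparrow}\,D_\downarrow^\infty(w_\uparrow/w_\downarrow).\tag{16}$$

When Eq. (16) holds, the rank-$L$ root increases to this limit. Its error is $O(\varrho^{-2L})$, where $\varrho=x_\uparrow+\sqrt{x_\uparrow^2-1}$, because $Q_{L+1}/P_{L+1}$ decays at that rate [19].

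At least one of the two sound waves of the second-rank model therefore lies inside the continuum. At full polarization its single wave does so too. Equation (16) is a statement about the mean-field energy (1). At weak coupling, second-order correlations affect the existence of undamped zero sound [20].

## VII. Conclusion

The hydrodynamic chain for degenerate partially polarized fermions has been closed at every tensor rank. The closure reconstructs each Fermi surface from the traceless tensors. It preserves the Pauli principle, Galilean invariance and the conservation laws, and it gives a well-posed initial value problem. The two models of Ref. [3], without their quantum gradient terms and with the pressure equation corrected, are the first two members of the sequence.

The main result is Eq. (12). In the fully nonlinear three-dimensional regime, the error of the extended hydrodynamics decreases exponentially with the rank.

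The result has definite limits. It concerns the collisionless, long-wave mean-field dynamics, whose derivation from the Schrödinger equation remains a physical approximation. Convergence is proved for analytic convex data in a periodic box, on a finite time interval that depends on the data. Hyperbolicity at a fixed rank is proved with the filter $W_L$ and is not claimed without it.

## Appendix A: Estimates for harmonic polynomials

In the appendices $m=2\pi\hbar=\ell=1$. The constants $c,C$ do not depend on $L$.

Consider convex seas of uniformly bounded size. Assume that $\Delta_p\lambda=-3$, that $\lambda$ is uniformly bounded in $C^6(\overline\Omega)$, and that $\lambda=0$ and $|\nabla\lambda|\ge c$ on $\partial\Omega$. Put $\|\phi\|^2=[\phi^2]$. We prove that

$$\|\nabla_p\phi\|\le CL\|\phi\|,\qquad\phi\in H_L.\tag{A1}$$

**Estimate on a ball.** Let $B$ have radius $b$, and expand $\phi$ about its center in homogeneous harmonic polynomials $\phi_l$. These are orthogonal on $B$, and so are their gradients. Since $\int_B|\nabla\phi_l|^2=l(2l+3)b^{-2}\int_B\phi_l^2$,

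$$\int_B|\nabla\phi|^2\le\frac{L(2L+3)}{b^2}\int_B\phi^2.\tag{A2}$$

**Averaging over tangent balls.** The curvature of $\partial\Omega$ is bounded. Hence each boundary point $\xi$ is touched from inside by a ball of fixed radius $2b$. Let $B_\xi$ be the inner tangent ball of radius $b$. Let $d(\mathbf p)$ be the distance to $\partial\Omega$, and let $\eta(\mathbf p)$ be the area of the set $\{\xi:\mathbf p\in B_\xi\}$.

If $\mathbf p\in B_\xi$, the larger ball gives

$$d\ge2b-\sqrt{4b^2-|\mathbf p-\xi|^2}\ge\frac{|\mathbf p-\xi|^2}{4b}.$$

Therefore $\eta\le Cd$.

Conversely, let $d\le b$, and let $\xi_0$ be the boundary point nearest to $\mathbf p$. The squared distance from $\mathbf p$ to the center of $B_\xi$ is at most $(b-d)^2+C|\xi-\xi_0|^2$. So $\mathbf p\in B_\xi$ whenever $C|\xi-\xi_0|^2<bd$. This gives $\eta\ge cd$ in the layer $d\le b$.

The maximum principle and the gradient bound give $cd\le\lambda\le Cd$. Integrate Eq. (A2) over $\xi$, and use the interior gradient estimate for harmonic functions in the region $d>b$. The result is

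$$\int_\Omega\lambda|\nabla\phi|^2\le CL^2\int_\Omega\lambda\phi^2.\tag{A3}$$

**Passage to the surface.** For harmonic $\phi$, Green's formula gives

$$\oint\phi^2|\nabla\lambda|\,dS=2\int_\Omega\lambda|\nabla\phi|^2+3\int_\Omega\phi^2.\tag{A4}$$

Apply Eqs. (A4) and (A3) to each component of $\nabla\phi$, which also belongs to $H_L$. Then

$$\|\nabla\phi\|^2\le CL^2\int_\Omega\lambda|\nabla\phi|^2+C\int_\Omega|\nabla\phi|^2\le CL^2\|\phi\|^2+C\|\phi\|\,\|\nabla\phi\|.$$

The last step uses Eq. (A4) for $\phi$ and the identity $\int_\Omega|\nabla\phi|^2=\oint\phi\,\partial_\nu\phi\,dS$. This proves Eq. (A1).

**Pointwise bound.** Iteration gives $\|\partial_p^j\phi\|\le(CL)^j\|\phi\|$. Sobolev's inequality on the surface and the maximum principle then bound $\partial_p^j\phi$ in $\Omega$ by $CL^2(CL)^j\|\phi\|$. Taylor's series extends the bound slightly outside:

$$|\partial_p^j\phi(\mathbf p)|\le C_jL^{2+j}\|\phi\|\qquad\text{if }\operatorname{dist}(\mathbf p,\Omega)\le1/L.\tag{A5}$$

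**Variation of the surface.** Write $[\Phi]=\int\delta(\lambda)\Phi\,d^3p$ and integrate by parts. A change $h$ of $\lambda$ at fixed $\Phi$ gives

$$\delta[\Phi]=-\Big[\nabla_p\cdot\Big(\frac{h\,\Phi\,\nabla_p\lambda}{|\nabla_p\lambda|^2}\Big)\Big].\tag{A6}$$

Each variation thus adds one momentum derivative. By Eqs. (A1) and (A5), this costs at most a factor $CL$ on a polynomial from $H_L$.

## Appendix B: The kinetic solution and its polynomial approximation

**Existence.** Equation (3) for a moving surface is the condition $\partial_t\chi+\{\chi,\varepsilon\}=0$ on $\chi=0$, where $\chi=\rho-|\mathbf p-\mathbf p_s|$. It has the form $\partial_t\rho=\mathcal F(\rho)$. The function $\mathcal F$ is analytic in $\rho$, its first derivatives, their angular integrals, and convolutions with $U$.

Let $\|\cdot\|_\sigma$ be the maximum of a holomorphic function and its first derivatives on a complex $\sigma$-neighborhood of the torus times the sphere. Near the initial function, Cauchy's inequality gives

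$$\|\mathcal F(\rho)-\mathcal F(\rho')\|_{\sigma'}\le\frac C{\sigma-\sigma'}\|\rho-\rho'\|_\sigma,\qquad\sigma'<\sigma.$$

The abstract Cauchy–Kovalevskaya theorem [21] states that a holomorphic map with this bound has a unique local solution, holomorphic in $t$, in the spaces with smaller $\sigma$. Choose $T_1>0$ inside its interval of existence, so small that the curvature stays positive.

**Continuation across the surface.** Let $\psi(\mathbf r,t,\cdot)$ be harmonic in $\Omega(\mathbf r,t)$ and equal to $p^2/2$ on its boundary. Map the unit ball onto $\Omega$ by

$$\mathbf y\mapsto\mathbf p_s+\mathbf y\Big(\rho_0+\zeta(|\mathbf y|)\big(\rho(\mathbf r,\mathbf y/|\mathbf y|,t)-\rho_0\big)\Big).$$

Here $0<\rho_0<\min\rho$, and $\zeta$ is smooth and nondecreasing, equal to 0 near 0 and to 1 near 1. Precede this map by an arbitrary rotation $O$.

The coefficients and data of the transformed Dirichlet problem depend analytically on $(\mathbf r,t,O)$ in Hölder norms. So does its solution, because inversion of a linear operator is analytic. Evaluation at one fixed point of the unit sphere shows that $\partial_\nu\psi$ is analytic in $(\mathbf r,t,\mathbf e)$.

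The Cauchy data of $\psi$ are therefore analytic. The classical Cauchy–Kovalevskaya theorem, with $\mathbf r,t$ as parameters, and Holmgren's uniqueness theorem continue $\psi$ across the boundary. By compactness, $\psi$ is smooth in all variables and harmonic in $\mathbf p$ on a neighborhood of $\overline\Omega(\mathbf r,t)$ of fixed width.

**Approximation.** For $(\mathbf r,t)$ in a small open set, choose a convex compact set $\mathcal K$ that contains a neighborhood of all the seas and near which $\psi$ is harmonic. Multiplying $\psi$ by a cutoff function gives, on $\mathcal K$,

$$\psi(\mathbf p)=\int\frac{g(\mathbf r,t,\mathbf q)}{|\mathbf p-\mathbf q|}\,d^3q .$$

Here $g$ is smooth, compactly supported, and zero within a distance $\delta$ of $\mathcal K$.

For each $\mathbf q$, let $\xi$ be the nearest point of $\mathcal K$. Put

$$\mathbf q_0=\xi-M\frac{\mathbf q-\xi}{|\mathbf q-\xi|},\qquad M=\frac{(\operatorname{diam}\mathcal K)^2}\delta .$$

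Convexity gives $|\mathbf p-\mathbf q_0|\le M+\delta/2$ on $\mathcal K$, whereas $|\mathbf q-\mathbf q_0|\ge M+\delta$. The multipole expansion of $|\mathbf p-\mathbf q|^{-1}$ about $\mathbf q_0$ therefore converges geometrically, uniformly in $\mathbf q$. Its partial sums belong to $H_L$.

Integrate these sums over $\mathbf q$ and join the results by a fixed finite partition of unity in $(\mathbf r,t)$. This gives $\bar\psi(\mathbf r,t)\in H_L$ with

$$\|\bar\psi-\psi\|_{C^j}\le C_je^{-cL}\tag{B1}$$

on a fixed neighborhood of the seas, for every $j$.

**Remainder.** Bars denote the quantities of the rank-$L$ model evaluated at $\bar\psi$. The exact moments are analytic in $\mathbf r$, so $W_L$ changes them by an exponentially small amount. Together with Eq. (B1), this gives $\bar\varepsilon-\varepsilon=O(e^{-cL})$ in every fixed $C^j$ norm. Powers of $L$ are absorbed by decreasing $c$.

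The exact $R$ vanishes on $\lambda=0$, so $R=q\lambda$ with a smooth function $q$. Hence $\bar R=q\bar\lambda+O(e^{-cL})$, and the first term vanishes on the surface $\bar\lambda=0$. Equations (A1) and (A6) now give

$$\big|\partial_r^j[\phi\bar R]\big|\le Ce^{-cL}\|\phi\|,\qquad j\le3,\quad\phi\in H_L.\tag{B2}$$

## Appendix C: Evolution of the error

**Rescaled equation.** Put

$$\psi_L=\bar\psi+L^{-10}z,\qquad\mathbf X=L\mathbf r,\qquad\tau=Lt .$$

Let $L^{-10}y$ be the list of coefficients of the quadratic polynomial $\varepsilon_L-\bar\varepsilon$. Let $L^{-10}\mu(z)$ be the change of $n,\mathbf J,K$. Then $y$ is a linear image of $W_L\mu$. In the variable $\mathbf X$ the filter keeps only wave numbers up to 1, so

$$\|y\|_{H^4}\le C\|\mu\|_{H^3}.\tag{C1}$$

Equation (7), multiplied by $L^9$, becomes

$$A_0\,\partial_\tau z+A_\alpha\,\partial_{X^\alpha}z=S+\mathcal E.\tag{C2}$$

The symmetric forms $A_0,A_\alpha$ are those of Eq. (9). The terms on the right are the following linear functionals of $\phi$:

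$$\mathcal E=-L^9[\phi\bar R]_{\bar\lambda},\qquad S=-L^9\big(B(\lambda_L,\varepsilon_L)-B(\bar\lambda,\bar\varepsilon)\big),$$

$$B(\lambda,\varepsilon)=\big[\phi\,(\partial_t\bar\psi+\nabla_p\varepsilon\cdot\nabla_r\bar\psi-\nabla_r\varepsilon\cdot\nabla_p\lambda)\big]_\lambda .$$

The subscript indicates the surface of integration.

**Uniform bounds on the coefficients.** At each $(\mathbf X,\tau)$, measure elements of $H_L$ in the norm $\|\cdot\|$ of the surface $\bar\lambda=0$. Suppose $\|z\|,|y|,|\nabla_Xy|\le1$. We claim that $A_0^{\pm1}$, $A_\alpha$, $S$ and $\mu$ are bounded uniformly in $L$, together with their partial derivatives up to order four in $(\mathbf X,\tau,z,y,\nabla_Xy)$.

By Eq. (A5), the perturbation $L^{-10}z$ is $O(L^{-2})$ in $C^6$ and moves the surface by $O(L^{-8})$. So all the surfaces involved satisfy the assumptions of Appendix A. The derivatives are estimated as follows.

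1. A derivative in $\mathbf X$ or $\tau$ varies $\lambda$ by $L^{-1}$ times a derivative of $\bar\psi$. This factor cancels the factor $CL$ from Eq. (A6).
2. A derivative in $z$ in the direction $h$ varies $\lambda$ by $L^{-10}h$. By Eqs. (A5) and (A6), it costs at most $CL^{-7}\|h\|$. In particular, the norms on the surfaces $\bar\lambda=0$ and $\lambda_L=0$ are uniformly equivalent.
3. The function $S$ vanishes when $z,y,\nabla_Xy$ vanish, so it suffices to bound derivatives that involve one of these variables. The first derivative in $z$ adds one momentum derivative, either through Eq. (A6) or through $\nabla_p\lambda$. The Cauchy–Schwarz inequality and Eq. (A1) bound it by $L^9\cdot L^{-10}\cdot CL\|h\|\|\phi\|$, which is of order one.
4. The function $S$ is affine in $y$ and $\nabla_Xy$ at fixed $z$. Their coefficients are of order $L^{-1}$ and $1$, because $\nabla_r(\varepsilon_L-\bar\varepsilon)$ has coefficients $L^{-9}\nabla_Xy$.
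5. The function $\mu$ vanishes at $z=0$. Its derivative in $z$ is $[h\Phi]$ with $\Phi=1,\mathbf p,p^2$, which is at most $C\|h\|$.

Further derivatives of the terms in items 3–5 are covered by items 1 and 2. This proves the claim.

**Energy estimate.** Define

$$\mathcal N^2=\sum_s\sum_{|j|\le3}\int A_0(\partial_X^jz,\partial_X^jz)\,d^3X .$$

By item 1, the norms at different points of a unit cube in $\mathbf X$ are uniformly equivalent. The Sobolev and Moser inequalities for functions with values in a Euclidean space have constants independent of its dimension. We apply them on each unit cube and sum.

If $\mathcal N\le\delta_0$, with $\delta_0$ small and independent of $L$, they give

$$\sup\big(\|z\|+\|\nabla_Xz\|\big)+\|\mu\|_{H^3}+\|y\|_{H^4}+\|S\|_{H^3}\le C\mathcal N .$$

Equation (C1) is used here. In particular, the assumed bounds on $z$, $y$ and $\nabla_Xy$ hold. Equation (C2) then bounds $\partial_\tau z$, and hence the time derivative of $A_0$.

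Multiply Eq. (C2) by $A_0^{-1}$, apply $\partial_X^j$, and pair the result with $A_0\partial_X^jz$. The term with fourth derivatives of $z$ is integrated by parts, using the symmetry of $A_\alpha$. The commutators are at most $C\mathcal N$ in $L^2$ by Moser's inequality. Hence

$$\frac{d\mathcal N}{d\tau}\le C_1\mathcal N+C\|\mathcal E\|_{H^3}.$$

By Eq. (B2), the last term is exponentially small. The volume $O(L^3)$ of the rescaled box changes only the exponent. Since $\tau=Lt$, this is the differential inequality in Eq. (13).

**Initial data.** The map

$$z\mapsto L^{10}\big(\langle\phi\rangle_{\psi_L}-\langle\phi\rangle_{\bar\psi}\big)$$

vanishes at $z=0$ and has derivative $A_0$. To match the traceless tensors of the kinetic data, its value must be

$$L^{10}\big(\langle\phi\rangle_\psi-\langle\phi\rangle_{\bar\psi}\big)=L^{10}\int_0^1\big[\phi\,(\psi-\bar\psi)\big]_{\bar\lambda+\theta(\psi-\bar\psi)}\,d\theta .$$

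By Eqs. (B1), (A1) and (A6), this functional and its first three $\mathbf X$ derivatives are $O(e^{-cL})\|\phi\|$. The inverse function theorem, with the uniform bounds above, gives a solution $z(0)$ with $\mathcal N(0)\le Ce^{-c_1L}$. This completes the proof of Eq. (13).

Finally, Eq. (A5) and the bound $|\nabla_p\bar\lambda|\ge c$ show that the surfaces of $\psi_L$ and $\bar\psi$ are within a distance $C\mathcal N$ of each other.

## References

1. S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **80**, 1215 (2008).
2. I. V. Tokatly and O. Pankratov, Phys. Rev. B **60**, 15550 (1999); **62**, 2759 (2000).
3. P. A. Andreev, arXiv:2001.02764.
4. P. A. Andreev, arXiv:1912.00843.
5. P. A. Andreev, arXiv:2006.15656.
6. C. D. Levermore, J. Stat. Phys. **83**, 1021 (1996).
7. Z. Cai, R. Li, and Y. Wang, arXiv:1209.0527.
8. J. W. Burby, arXiv:2308.02733.
9. R. Oufar and C. Chandre, arXiv:2601.13746, and references therein.
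10. Y. Di, Y. Fan, and R. Li, J. Stat. Phys. **167**, 1280 (2017).
11. G. Manzini, D. Funaro, and G. L. Delzanno, arXiv:1612.08013; M. Bessemoulin-Chatard and F. Filbet, arXiv:2208.12503; R. Dai, arXiv:2608.09827.
12. L. V. Delacrétaz, Y.-H. Du, U. Mehta, and D. T. Son, arXiv:2203.05004.
13. J. R. Nix and A. J. Sierk, Phys. Rev. C **21**, 396 (1980).
14. S. Richardson, J. Fluid Mech. **56**, 609 (1972).
15. G. Strang, Numer. Math. **6**, 37 (1964).
16. Y. M. Engel, D. M. Brink, K. Goeke, S. J. Krieger, and D. Vautherin, Nucl. Phys. A **249**, 215 (1975).
17. T. Kato, Arch. Ration. Mech. Anal. **58**, 181 (1975); A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables* (Springer, 1984), Ch. 2.
18. E. M. Lifshitz and L. P. Pitaevskii, *Statistical Physics, Part 2* (Pergamon, 1980).
19. G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1975).
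20. S. Ding and S. Zhang, Phys. Rev. Lett. **123**, 070404 (2019).
21. L. Nirenberg, J. Differential Geom. **6**, 561 (1972); T. Nishida, J. Differential Geom. **12**, 629 (1977).
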